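\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\PP}{\mathscr P}
\newcommand{\BB}{\mathscr B}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}

\title{Functional perturbations of ODE's without hyperbolicity: Exact reduction, sharp conditions on the memory, and global motions of charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gimeno, de la Llave and Yang showed that uniformly hyperbolic solutions of an ODE persist under perturbations with advanced, neutral or state-dependent terms of finite range. We remove the hyperbolicity and the finite range. Through every point there passes exactly one regular entire solution, and these solutions are the orbits of an ODE close to the original one. We find the exact rate at which an infinite memory has to fade for this to hold. We also find the exact rates for existence and for local uniqueness near a hyperbolic orbit.

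We then treat the Wheeler--Feynman equations for point charges in three dimensions. For $N$ like charges, all Newtonian initial data of small energy give a global solution, which for $N=2$ is unique among nonrelativistic motions. For a large speed of light, Coulomb scattering orbits and Kepler ellipses also give global solutions.
\end{abstract}

{\footnotesize\noindent\emph{Mathematics Subject Classification.} 34K05, 34K19, 34K40, 78A35.\\
\textbf{Keywords:} Functional Differential Equations; Infinite Delay; Neutral Equations; Electrodynamics.}

\section{Introduction}

This paper is about entire solutions $x\colon\R\to\R^n$ of
\begin{equation}\label{model}
\dot x(t)=f(x(t))+\ep P(t,x_t),\qquad x_t(s)=x(t+s),\quad s\in\R,
\end{equation}
where $\ep>0$ is small. The functional $P$ may evaluate $x$ and $\dot x$ in the past and in the future, at times that depend on $x$. In general \eqref{model} does not define an evolution.

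The main result of \cite[Theorem 4.8]{GLY} produces a solution of \eqref{model} near each uniformly hyperbolic solution of $\dot x=f(x)$. Local uniqueness and a-posteriori estimates are obtained when $P$ only sees an interval $[-h,h]$ with $h<\infty$. The authors point out four limitations:
\begin{itemize}
\item general initial data are not treated;
\item normally hyperbolic manifolds are out of reach;
\item uniqueness appears to require $h<\infty$;
\item the unbounded delays that occur in the scattering of charges are excluded.
\end{itemize}
We address all four.

\subsection{Informal main results}

We measure the memory of $P$ by a nonincreasing weight $w$: changing $x$ at time $t+s$ affects $P(t,x_t)$ with strength at most $w(|s|)$. The case of \cite{GLY} is $w=\mathbf 1_{[0,h]}$. Let $\Lambda\ge0$ be the uniform exponential growth rate of the linearized flow of $f$.

\begin{thm}[informal result]
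Each statement on the left holds, for all admissible $f$ and $P$ and all small $\ep$, if and only if the condition on its right holds.
\begin{center}
\begin{tabular}{p{9.3cm}|p{6cm}}
The regular entire solutions are the orbits of an ODE $\dot x=F_\ep(t,x)$, with $F_\ep-f=O(\ep)$ in Lipschitz norm & $w(s)=O(e^{-\gamma s})$ for some $\gamma>\Lambda$\\\hline
A hyperbolic solution has a locally unique continuation & $w(s)=O(e^{-\gamma s})$ for some $\gamma>0$\\\hline
The same, for autonomous $P$ & $w(s)=O(1/s)$\\\hline
A bounded hyperbolic solution has some continuation & $w(s)\to0$
\end{tabular}
\end{center}
\end{thm}

The precise statements are Theorems~\ref{A}, \ref{B} and \ref{sharp}. The first line needs no hyperbolicity, and it applies under the hypotheses on $P$ that give uniqueness in \cite{GLY}. In the third line the a-posteriori estimate is uniform on all of $\R$. We also use one derivative of $f$ less than \cite{GLY}.

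\begin{rmk}[on earlier reductions]
An $n$-parameter family of entire ``special solutions'' was found by Ryabov and Driver \cite{Rya,Dri68} for small delays. See \cite{Chi} for smoothness, and \cite{GP,CS,Ani} for neutral equations. Our use of an exponential weight centered at the initial time comes from this theory. These papers concern retarded or neutral equations that are Lipschitz on a phase space of continuous functions, which excludes advances and state-dependent delays. They also prove that the family attracts other solutions, which we do not claim. For the physical idea of replacing a delay equation by an effective ODE, see \cite{CKMR}.

The combination of smooth bounds with a contraction in a weak norm goes back to \cite{Lan}, and we take it from \cite{GLY}. The form \eqref{form} of the solutions is also that of \cite{GLY}, which follows \cite{LMM}.
\end{rmk}

\begin{rmk}[on electrodynamics]
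Global existence for the equations of \cite{WF} is described as an open problem in \cite{DH}. The global solutions known to us are the circular orbits of \cite{Sch}, motions of two like charges on a line \cite{Dri79,BDDH}, and the perturbative results of \cite{GLY} and the works cited there. In \cite{GLY} the hyperbolicity has to come from an external field. For extended charges and finite time intervals, see \cite{BDD}.

Theorem~\ref{E} treats point charges in three dimensions, for all times and without external field. It keeps the delayed accelerations in the Li\'enard--Wiechert fields. The proof also covers purely retarded interactions. These were studied in \cite{Eder}, and we claim no priority in that case.
\end{rmk}

\subsection{Organization of the paper}

Section~\ref{s2} contains two estimates for the unperturbed equation. Section~\ref{s3} derives the fixed point problems. The main theorems are stated in Section~\ref{s4} and proved in Section~\ref{s5}. Section~\ref{s6} shows that their hypotheses are sharp, and Section~\ref{s7} contains the applications.

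Throughout, $\ell\ge0$ is an integer. Functions in $C^k$ are bounded together with their first $k$ derivatives. In $C^{k+\Lip}$ the last derivative is also Lipschitz. We write $\|u\|_\eta=\sup_te^{-\eta|t|}|u(t)|$ for $\eta\ge0$. Constants $C$ never depend on $\ep$.

\section{The unperturbed equation}\label{s2}

\subsection{The growth rate}

Let $f\in C^{1+\Lip}(\R^n,\R^n)$ have flow $\varphi^t$. By submultiplicativity, the limit
\[
\Lambda=\lim_{\tau\to\infty}\frac1\tau\log\sup_{|t|\le\tau}\|D\varphi^t\|_{C^0}\in[0,\Lip f]
\]
exists.

\begin{lem}\label{growth}
Let $\gamma>\Lambda$. There are $\kappa,C>0$ such that, if $\dot x=f(x)+b$ and $\dot{\tilde x}=f(\tilde x)+\tilde b$ with $\|b\|_{C^0},\|\tilde b\|_{C^0}\le2\kappa$, then
\[
\|x-\tilde x\|_\gamma+\|\dot x-\dot{\tilde x}\|_\gamma\le C\bigl(|x(0)-\tilde x(0)|+\|b-\tilde b\|_\gamma\bigr).
\]
\end{lem}

\begin{proof}
Fix $\gamma'\in(\Lambda,\gamma)$ and $\tau$ with $\|D\varphi^{\pm\tau}\|_{C^0}\le\frac12e^{\gamma'\tau}$. During a time $\tau$, a forced orbit stays $O(\kappa)$-close to an unforced one, and $Df$ is Lipschitz. So for small $\kappa$ the fundamental matrix of $\dot\xi=Df(x(t))\xi$ along any forced orbit has norm at most $e^{\gamma'\tau}$ over any time $\pm\tau$. Its norm from time $s$ to time $t$ is therefore at most $Ce^{\gamma'|t-s|}$.

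Interpolate linearly between $(x(0),b)$ and $(\tilde x(0),\tilde b)$, and differentiate in the interpolation parameter. Variation of constants bounds $\|x-\tilde x\|_\gamma$. The equations then bound $\|\dot x-\dot{\tilde x}\|_\gamma$.
\end{proof}

\subsection{Uniformly hyperbolic solutions}

Let $x_0$ solve $\dot x=f(x)$, with $f\in C^{\ell+1+\Lip}$ on the $\delta$-neighborhood of the orbit. Put $g=f\circ x_0$ and $A=Df\circ x_0$. Let $U(\rho,\sigma)$ be the fundamental matrix of $y'=Ay$.

\begin{dfn}[cf.\ {\cite[Definition 2.1]{GLY}}]
The solution $x_0$ is \emph{uniformly hyperbolic} if $\inf|g|>0$ and there are uniformly bounded complementary projections $\Pi^c_\rho,\Pi^s_\rho,\Pi^u_\rho$, invariant under $U$, with the following properties. The range of $\Pi^c_\rho$ is $\R g(\rho)$, and for some $\lambda>0$,
\[
|U(\rho,\sigma)\Pi^s_\sigma|+|U(\sigma,\rho)\Pi^u_\rho|\le Ce^{-\lambda(\rho-\sigma)},\qquad\rho\ge\sigma.
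\]
\end{dfn}

\begin{lem}\label{linear}
For each $\nu\in C^0(\R,\R^n)$ there is exactly one pair $(\theta,y)=\mathcal L\nu\in C^0(\R,\R)\times C^1(\R,\R^n)$ with
\begin{equation}\label{lin}
y'-Ay-\theta g=\nu,\qquad\Pi^cy=0.
\end{equation}
For $j=\ell$, for $j=\ell+\Lip$, and uniformly for $0\le\eta\le\lambda/2$,
\[
\|\theta\|_{C^j}+\|y\|_{C^{j+1}}\le C\|\nu\|_{C^j},\qquad
\|\theta\|_\eta+\|y\|_\eta+\|y'\|_\eta\le C\|\nu\|_\eta .
\]
\end{lem}

\begin{proof}
Invariance gives $\Pi'=A\Pi-\Pi A$ for each projection. Hence the projections are in $C^{\ell+1+\Lip}$, and $\Pi(y'-Ay)=(\Pi y)'-A\Pi y$. Projecting \eqref{lin} and using that $y$ is bounded, we find that \eqref{lin} is equivalent to
\[
\theta g=-\Pi^c\nu,\qquad
y(\rho)=\int_{-\infty}^\rho U(\rho,\sigma)\Pi^s_\sigma\nu(\sigma)\,d\sigma-\int_\rho^\infty U(\rho,\sigma)\Pi^u_\sigma\nu(\sigma)\,d\sigma .
\]
These formulas bound $\theta$, and they bound $\|y\|_\eta$. The derivatives of $y$ are bounded using $y'=Ay+(I-\Pi^c)\nu$.
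\end{proof}

\section{Construction of the perturbed solutions}\label{s3}

Write $\PP[u](t)=P(t,u_t)$. The \emph{defect} of a curve $u$ is $e=\dot u-f(u)-\ep\PP[u]$.

\subsection{Solutions through a given point}

Fix $(t_0,\xi)$. Given $p\in C^0$, let $x^p$ solve $\dot x=f(x)+\ep p$ with $x(t_0)=\xi$. Then $x^p$ solves \eqref{model} exactly when
\begin{equation}\label{G0}
p=\Gamma_0p:=\PP[x^p].
\end{equation}

\subsection{Solutions near a hyperbolic orbit}

Let $\theta\in C^0$ with $|\theta|\le\frac12$, and let $y\in C^1$ with $\Pi^cy=0$. We consider
\begin{equation}\label{form}
x=(x_0+y)\circ\phi,\qquad\phi=T^{-1},\qquad T(\rho)=\int_0^\rho(1+\theta).
\end{equation}
Such a curve, together with its pair $(\theta,y)$, is called \emph{$r$-close} if $\|\theta\|_{C^0},\|y\|_{C^0}\le r$. By Lemma~\ref{linear}, the pair is determined by the single function $\nu=y'-Ay-\theta g$. Define
\[
\Gamma\nu=Q+\ep(1+\theta)p,\qquad Q=(1+\theta)\bigl(f(x_0+y)-g\bigr)-Ay,\qquad p=\PP[x]\circ T .
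\]
Since $\dot x\circ T=V:=(g+y')/(1+\theta)$, the defect of $x$ satisfies
\begin{equation}\label{defect}
(1+\theta)\,e\circ T=\nu-\Gamma\nu .
\end{equation}
Thus the fixed points of $\Gamma$ correspond to the solutions of the form \eqref{form}.

\section{Precise formulation}\label{s4}

\subsection{The spaces and the hypotheses}

Let $\BB_R$ be the set of curves $u\colon\R\to\R^n$ with $\|\dot u\|_{C^{\ell+\Lip}}\le R$. We fix $R_0$, depending only on $f$ and $\ell$, as follows. In Theorem~\ref{A}, $\BB_{R_0}$ contains the solutions of $\dot x=f(x)+b(t,x)$ whenever $\|b\|_{C^{\ell+\Lip}}\le1$. In Theorem~\ref{B}, it contains the curves \eqref{form} with $\|\theta\|_{C^{\ell+\Lip}}+\|y\|_{C^{\ell+1+\Lip}}\le\frac12$.

A \emph{weight} is a nonincreasing function $w\colon[0,\infty)\to[0,1]$ with $w(0)=1$. We put
\[
[\vartheta]_w=\sup_{s\in\R}w(|s|)\bigl(|\vartheta(s)|+|\dot\vartheta(s)|\bigr).
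\]
Fix any $R\ge R_0$. The following hypotheses refer to curves in $\BB_R$.
\begin{enumerate}
\item[(P0)] If $u_k\to u$ and $\dot u_k\to\dot u$ locally uniformly, then $\PP[u_k]\to\PP[u]$ pointwise.
\item[(P1)] $\|\PP[u]\|_{C^{\ell+\Lip}}\le K$.
\item[(P2)] $|P(t,u_t)-P(t',v_{t'})|\le L_1|t-t'|+L_2[u_t-v_{t'}]_w$.
\end{enumerate}
The autonomous case is $L_1=0$. The functional may depend on $\ep$, provided that the constants do not. Hypothesis (P2) implies (P0) if $sw(s)\to0$. It also does so if $w(s)\to0$ and the curves are confined to a bounded set.

For smoothness in the initial point we need one more hypothesis. Here $w=\mathbf 1_{[0,h]}$ and $k\ge\ell$.
\begin{enumerate}
\item[(P3)] If $\Psi(s,t,\xi)-\xi$ and $\partial_s\Psi$ range in a bounded subset of $C^{k+\Lip}([-h,h]\times\R\times\R^n)$, then $(t,\xi)\mapsto P(t,\Psi(\cdot,t,\xi))$ ranges in a bounded subset of $C^{k+\Lip}$.
\end{enumerate}

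\subsection{The main results}

\begin{thm}[exact reduction]\label{A}
Let $f\in C^{\ell+1+\Lip}(\R^n,\R^n)$ and assume (P1). The following hold for all small $\ep$.
\begin{enumerate}
\item[(a)] Under (P0), a solution of \eqref{model} in $\BB_{R_0}$ passes through every $(t_0,\xi)$.
\item[(b)] Assume (P2) with $w(s)=O(e^{-\gamma s})$ for some $\gamma>\Lambda$. There is $G_\ep\colon\R\times\R^n\to\R^n$, with $\|G_\ep\|_{C^{\Lip}}\le C$, such that the solutions of \eqref{model} in $\BB_R$ are exactly the solutions of
\begin{equation}\label{ode}
\dot x=F_\ep(t,x):=f(x)+\ep G_\ep(t,x).
\end{equation}
If $P$ is autonomous, so is $F_\ep$. Moreover, there is $\kappa>0$ such that every $u\in\BB_R$ with defect $\|e\|_{C^0}\le\kappa$ satisfies
\begin{equation}\label{apostA}
|\dot u(t)-F_\ep(t,u(t))|\le C\sup_se^{-\gamma|s|}|e(t+s)|,\qquad t\in\R.
\end{equation}
\item[(c)] If in addition (P3) holds and $f\in C^{k+\Lip}$, then $\|G_\ep\|_{C^{k+\Lip}}\le C$.
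\end{enumerate}
\end{thm}

\begin{thm}[hyperbolic solutions, infinite memory]\label{B}
Let $x_0$ be uniformly hyperbolic, with $f\in C^{\ell+1+\Lip}$ on its $\delta$-neighborhood. The hypotheses on $P$ are required only for curves in that neighborhood. There is $r>0$, independent of $P$ and $R$, such that under (P1) the following hold for all small $\ep$.
\begin{enumerate}
\item[(a)] Under (P0), equation \eqref{model} has a solution $x\in\BB_{R_0}$ of the form \eqref{form} with
\begin{equation}\label{small}
\|\theta\|_{C^{\ell+\Lip}}+\|y\|_{C^{\ell+1+\Lip}}\le C\ep .
\end{equation}
\item[(b)] Assume (P2) and one of the following:
\begin{enumerate}
\item[(i)] $w(s)=O(e^{-\gamma s})$ for some $\gamma>0$; in this case put $\eta=\min\{\gamma/3,\lambda/2\}$.
\item[(ii)] $L_1=0$ and $w(s)=O(1/s)$; in this case put $\eta=0$.
\end{enumerate}
Then there is exactly one $r$-close solution in $\BB_R$, and it satisfies \eqref{small}. Every $r$-close curve $\tilde x\in\BB_R$, with defect $e$, satisfies
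\begin{equation}\label{apostB}
\|\theta-\tilde\theta\|_\eta+\|y-\tilde y\|_\eta+\|y'-\tilde y'\|_\eta\le C\|e\circ\tilde T\|_\eta .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}[on the comparison with \cite{GLY}]
For curves in a bounded set, the hypotheses (H$_\ep$1) and (H$_\ep$2) of \cite{GLY} give (P1) and (P2) with $w=\mathbf 1_{[0,h]}$. So Theorem~\ref{B} recovers the persistence and local uniqueness proved there. As in that paper, interpolation extends \eqref{apostB} to intermediate derivatives. Existence is stated in \cite{GLY} under (H$_\ep$1) alone. Some continuity assumption such as (P0) has to be added; see Theorem~\ref{sharp}(e).

To apply Theorem~\ref{A} in that setting, cut off $f$ and replace $P(t,\vartheta)$ by $P(t,\chi\circ\vartheta)$. Here $\chi$ is smooth, compactly supported and equal to the identity on a large ball. Solutions that stay in the ball are not affected.
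\end{rmk}

\begin{rmk}[on invariant manifolds]
In case (c) with $k\ge1$ and $P$ autonomous, \eqref{ode} is a $C^1$-small perturbation of $\dot x=f(x)$. Hence compact normally hyperbolic invariant manifolds persist \cite{Fen}, and compact hyperbolic sets persist up to orbit equivalence \cite{KH}. All the resulting orbits solve \eqref{model}.
\end{rmk}

\section{Ingredients of the proofs}\label{s5}

The sets $\KK$ below are convex. By the Arzel\`a--Ascoli theorem they are compact for locally uniform convergence. So every continuous map $\KK\to\KK$ has a fixed point, by the Schauder--Tychonoff theorem. They are also complete for each $\|\cdot\|_\eta$.

\subsection{Propagated bounds}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
Let $\KK=\{\|p\|_{C^{\ell+\Lip}}\le K\}$ and $\ep K\le1$. For $p\in\KK$ we have $x^p\in\BB_{R_0}$, so $\Gamma_0p\in\KK$ by (P1). If $p_k\to p$ in $\KK$, then $x^{p_k}$ and its derivative converge locally uniformly. By (P0), $\Gamma_0p_k\to\Gamma_0p$ pointwise, hence in $\KK$. Thus \eqref{G0} has a solution.
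\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Suppose that $\|\nu\|_{C^{\ell+\Lip}}$ is below a small fixed constant. By Lemma~\ref{linear}, $x$ lies in $\BB_{R_0}$ and in the $\delta$-neighborhood. By (P1) and the chain rule, $\|(1+\theta)p\|_{C^{\ell+\Lip}}\le C_1$. Write
\[
Q=\theta\bar Ay+(\bar A-A)y,\qquad\bar A=\int_0^1Df(x_0+\sigma y)\,d\sigma .
\]
Since $Df\in C^{\ell+\Lip}$, we have $\|\bar A\|_{C^{\ell+\Lip}}\le C$ and $\|\bar A-A\|_{C^\ell}\le C\|y\|_{C^\ell}$. Also $\|y\|_{C^{\ell+\Lip}}\le\|y\|_{C^{\ell+1}}\le C\|\nu\|_{C^\ell}$. Therefore
\[
\|Q\|_{C^\ell}\le C_2\|\nu\|_{C^\ell}^2,\qquad\|Q\|_{C^{\ell+\Lip}}\le C_2\|\nu\|_{C^\ell}.
\]
For small $\ep$ it follows that $\Gamma$ maps
\begin{equation}\label{K}
\KK=\bigl\{\|\nu\|_{C^\ell}\le2C_1\ep,\ \ \|\nu\|_{C^{\ell+\Lip}}\le(2C_2+1)C_1\ep\bigr\}
\end{equation}
into itself. Convergence in $\KK$ implies convergence in $\|\cdot\|_{\lambda/2}$. By Lemma~\ref{linear} it then implies locally uniform convergence of $\theta,y,y'$, and so of $T,x,\dot x$. Under (P0), $\Gamma$ is therefore continuous and has a fixed point. Lemma~\ref{linear} gives \eqref{small}.
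\end{proof}

\subsection{Low regularity contraction and a-posteriori estimates}

\begin{proof}[Proof of Theorem~\ref{A}(b)]
Here (P0) holds, so (a) applies. Since $w(|s|)e^{\gamma|s|}$ is bounded, (P2) gives
\[
\|\PP[u]-\PP[\tilde u]\|_\gamma\le C\bigl(\|u-\tilde u\|_\gamma+\|\dot u-\dot{\tilde u}\|_\gamma\bigr)<\infty,\qquad u,\tilde u\in\BB_R.
\]
Suppose that the defects $e,\tilde e$ are bounded by the constant $\kappa$ of Lemma~\ref{growth}. Apply that lemma with $b=\ep\PP[u]+e$ and $\tilde b=\ep\PP[\tilde u]+\tilde e$. For small $\ep$ the terms containing $\PP$ are absorbed, and
\begin{equation}\label{master}
\|u-\tilde u\|_\gamma+\|\dot u-\dot{\tilde u}\|_\gamma\le C\bigl(|u(0)-\tilde u(0)|+\|e-\tilde e\|_\gamma\bigr).
\end{equation}
The same estimate holds with the time origin moved to any $t$.

Thus exactly one solution $x^{t,\xi}\in\BB_R$ passes through $(t,\xi)$. Put $G_\ep(t,\xi)=\PP[x^{t,\xi}](t)$. This function is bounded by (P1). It is uniformly Lipschitz in $\xi$ by (P2) and \eqref{master}.

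By uniqueness, every solution $x\in\BB_R$ satisfies $G_\ep(t,x(t))=\PP[x](t)$ for all $t$, so it solves \eqref{ode}. The right side of this identity is $K$-Lipschitz in $t$, and $|\dot x|\le R$. Hence $G_\ep$ is Lipschitz in $t$ as well. The solution of \eqref{ode} through $(t,\xi)$ is then unique, and it equals $x^{t,\xi}$.

If $P$ is autonomous, translates of solutions are solutions, so $G_\ep$ does not depend on $t$. Finally, \eqref{apostA} follows from \eqref{master}, centered at $t$, with $\tilde u=x^{t,u(t)}$.
\end{proof}

The next lemma takes the place of \cite[Lemma 5.11]{GLY}. There, Gr\"onwall's inequality gives a constant that grows exponentially with $h$. In fact two time changes separate only linearly.

\begin{lem}\label{contr}
Under the hypotheses of Theorem~\ref{B}(b), if $r$ and $\ep$ are small, any two $r$-close curves $x,\tilde x\in\BB_R$ satisfy $\|\Gamma\nu-\Gamma\tilde\nu\|_\eta\le\frac12\|\nu-\tilde\nu\|_\eta$. The choice of $r$ does not depend on $P$ or $R$.
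\end{lem}

\begin{proof}
Let $D=\|\theta-\tilde\theta\|_\eta+\|y-\tilde y\|_\eta+\|y'-\tilde y'\|_\eta$. By Lemma~\ref{linear}, $D\le C_0\|\nu-\tilde\nu\|_\eta$. The partial derivatives of $Q$ in $\theta$ and $y$ are $O(r)$, so $\|Q-\tilde Q\|_\eta\le C_0'rD$. Choose $r\le\min\{\frac12,\frac\delta2\}$ with $C_0C_0'r\le\frac14$. Since $|p|\le K$, it remains to prove that $\|p-\tilde p\|_\eta\le CD$.

Fix $\rho$ and $s$. Put $\alpha=\phi(T(\rho)+s)$ and $\tilde\alpha=\tilde\phi(\tilde T(\rho)+s)$. Then $|\alpha-\rho|\le2|s|$, and
\[
\int_\rho^\alpha(1+\theta)=s=\int_\rho^{\tilde\alpha}(1+\tilde\theta),\qquad\text{so}\qquad
\int_\alpha^{\tilde\alpha}(1+\tilde\theta)=\int_\rho^\alpha(\theta-\tilde\theta).
\]
Therefore $|\alpha-\tilde\alpha|\le4|s|e^{\eta|\rho|+2\eta|s|}D$.

The values of $x$ and $\dot x$ at $T(\rho)+s$ are $(x_0+y)(\alpha)$ and $V(\alpha)$, and likewise for $\tilde x$. The functions $x_0+\tilde y=\tilde x\circ\tilde T$ and $\tilde V=\dot{\tilde x}\circ\tilde T$ are $2R$-Lipschitz. Also $\|V-\tilde V\|_\eta\le CD$. Adding and subtracting their values at $\alpha$, we get
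\[
\bigl[x_{T(\rho)}-\tilde x_{\tilde T(\rho)}\bigr]_w\le Ce^{\eta|\rho|}D\,\sup_{s\ge0}(1+s)e^{2\eta s}w(s).
\]
The supremum is finite in both cases (i) and (ii). In case (ii), (P2) now gives the claim. In case (i) we also use $|T(\rho)-\tilde T(\rho)|\le\eta^{-1}e^{\eta|\rho|}D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
The invariance of the set \eqref{K} did not use (P0). By Lemma~\ref{contr}, $\Gamma$ is a contraction of this set, so it has a fixed point $\nu$. For any $r$-close $\tilde x\in\BB_R$, the same lemma gives $\|\tilde\nu-\nu\|_\eta\le2\|\tilde\nu-\Gamma\tilde\nu\|_\eta$. Together with \eqref{defect} and Lemma~\ref{linear}, this proves \eqref{apostB}. Uniqueness is the case $e=0$.
\end{proof}

\subsection{Smoothness of the effective vector field}

\begin{proof}[Proof of Theorem~\ref{A}(c)]
Let $\|\ep G\|_{C^{k+\Lip}}\le1$. Let $\Psi_G(s,t,\xi)$ be the value at time $t+s$ of the solution of $\dot x=f(x)+\ep G(\cdot,x)$ with $x(t)=\xi$. For $|s|\le h$, the functions $\Psi_G-\xi$ and $\partial_s\Psi_G$ are bounded in $C^{k+\Lip}$, uniformly in $G$. By (P3),
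\[
(\mathcal TG)(t,\xi)=P(t,\Psi_G(\cdot,t,\xi))
\]
has $C^{k+\Lip}$ norm at most a constant $K'$. For $\ep K'\le1$, $\mathcal T$ preserves the ball of radius $K'$, which is complete in the $C^0$ norm. Gr\"onwall's inequality and (P2) give $\|\mathcal TG-\mathcal T\tilde G\|_{C^0}\le C\ep\|G-\tilde G\|_{C^0}$.

So $\mathcal T$ has a fixed point $G$. The orbits of $f+\ep G$ lie in $\BB_{R_0}$ and solve \eqref{model}. By (b), $G=G_\ep$.
\end{proof}

\section{Further results: sharpness of the hypotheses}\label{s6}

In items (b)--(e) below, $f(z)=iz+(1-|z|^2)z$ on a thin annulus around the unit circle in $\mathbb C$. We take the uniformly hyperbolic solution $x_0(t)=e^{it}$.

\begin{thm}\label{sharp}
Let $w$ be a weight. In each of the cases (a)--(d) there is a $P$, independent of $\ep$ and satisfying (P1) and (P2), for which the conclusion holds for all small $\ep$.
\begin{enumerate}
\item[(a)] Let $\Lambda\ge0$ and $f(x)=\Lambda\sin x$, whose growth rate is $\Lambda$. If $w$ is not $O(e^{-\gamma s})$ for any $\gamma>\Lambda$, two solutions in $\BB_{R_0}$ pass through $(0,0)$.
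\item[(b)] If $w$ is not $O(e^{-\gamma s})$ for any $\gamma>0$, two solutions satisfy \eqref{small}.
\item[(c)] If $sw(s)$ is unbounded, two solutions satisfy \eqref{small}, and $P$ is autonomous.
\item[(d)] If $w\not\to0$ and $\ell=0$, no entire solution stays in the annulus.
\item[(e)] There is an autonomous $P$, depending only on $\vartheta|_{[-1,0]}$ and satisfying (P1) for every $\ell$, such that no entire solution stays in the annulus.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $S_k\ge k^2$, $k\ge1$, with $w(S_k)\ge e^{-(\Lambda+1/k)S_k}$. Put $c_k=2^{-k}w(S_k)$. Let $\beta\ge0$ be smooth, supported in $[0,1]$, with integral $1$. Define
\begin{equation}\label{exa}
\PP[u](t)=\sin u(t)+\beta(t)\sum_kc_k\bigl(1-\cos u(S_k)\bigr).
\end{equation}
Hypothesis (P1) is clear. Hypothesis (P2) holds because $0\le S_k-t\le S_k$ on the support of $\beta$. One solution is $u=0$.

For $\mu\in(0,2]$, let $\psi_\mu$ solve $\dot\psi=(\Lambda+\ep)\sin\psi+\ep\mu\beta$ with $\psi(0)=0$. For small $\ep$ we have $\ep\mu\le\psi_\mu(1)<\pi$. Hence
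\[
\tan\tfrac12\psi_\mu(t)\ge\tfrac12\ep\mu\,e^{(\Lambda+\ep)(t-1)},\qquad t\ge1.
\]
Let $m(\mu)=\sum_jc_j(1-\cos\psi_\mu(S_j))$. This is continuous and at most $2$. Since $c_ke^{(\Lambda+\ep)S_k}\to\infty$, for large $k$ we have $\psi_{c_k}(S_k)\in(\pi/2,\pi)$, so $m(c_k)>c_k$. Thus $m(\mu)=\mu$ for some $\mu>0$, and $\psi_\mu$ is a second solution.

In (b)--(d) we take $P=i\vartheta(0)W$ with $W$ real. Then $z=e^{i(t+\psi(t))}$ is a solution if and only if $\dot\psi=\ep W$. In \eqref{form} it corresponds to $y=0$ and $\phi=t+\psi$, when $\psi(0)=0$.

(b) Let $W$ be given by \eqref{exa}, with the $S_k$ chosen for $\Lambda=0$. Replace $\sin u(t)$ by $\operatorname{Im}(e^{-it}z(t))$, and $\cos u(S_k)$ by $\operatorname{Re}(e^{-iS_k}z(S_k))$. The two functions $\psi$ found in (a) give the two solutions.

(c) Since $w$ is monotone, we can choose $S_k\in2\pi\mathbb N$ with $S_kw(S_k)\ge4^k$. Put $c_k=2^{-k}w(S_k)$ and $W=\sum_kc_k|\vartheta(S_k)-\vartheta(0)|^2$. Then $\psi=\mu t$ gives a solution if and only if
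\[
\mu=\ep\sum_kc_k|e^{i\mu S_k}-1|^2 .
\]
One root is $\mu=0$. The right side is always at most $4\ep$. At $\mu=\pi/S_k$ it is at least $4\ep c_k$, which exceeds $\mu$ for large $k$. So there is a second root in $(0,4\ep]$.

(d) Take $W=2-\limsup_{s\to+\infty}|e^{-is}\vartheta(s)-\vartheta(0)|$. Since $\inf w>0$, (P2) holds with $L_1=0$, and this implies (P1) for $\ell=0$. The equation for $|z|$ is unperturbed, so a solution that stays in the annulus has $|z|=1$. Then $W\ge0$ and $\psi$ is nondecreasing. If $\psi(+\infty)=\infty$, then $W\equiv0$. If $\psi(+\infty)<\infty$, then $W\to2$. Both contradict $\dot\psi=\ep W$.

(e) With $\beta$ as in (a), take $\PP[z](t)=z(t)m(t)$, where $m(t)=\int\beta(s)\mathbf 1_{\{|z(t-s)|=1\}}\,ds$. All derivatives of $m$ are bounded, so (P1) holds. For a solution in the annulus, $Y=|z|^{-2}$ is bounded and satisfies $\dot Y=2-2(1+\ep m)Y$. Hence
\[
Y(t)=2\int_{-\infty}^t\exp\Bigl(-2\int_s^t(1+\ep m)\Bigr)ds .
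\]
So $Y(t)=1$ if and only if $m=0$ on $(-\infty,t]$. If this happens for some $t$, then $Y=1$ on $(-\infty,t]$, and $m(t)=1$. If it never happens, then $m\equiv0$. Both cases are contradictory.
\end{proof}

\begin{rmk}[on the dependence on $\ell$]
The range of $\ep$ has to shrink as $\ell$ grows. Take $f=1$ and $\PP[u](t)=\dot u(\sigma(t))+\sin t+\cos t$. Here $\sigma(t)-t$ is smooth with compact support, and $\sigma(t)=2t$ near $0$. Differentiating \eqref{model} $k\ge1$ times gives $(1-2^k\ep)x^{(k+1)}(0)=\pm\ep$. So for $\ep=2^{-k}$ no solution has $k+1$ derivatives.
\end{rmk}

\section{Models covered by the results}\label{s7}

\subsection{Finite and infinite delays}

State-dependent, nested, neutral and small delays are shown in \cite[Section 7]{GLY} to satisfy (P1) and (P2) on bounded sets, so both theorems apply to them. An example with infinite memory is
\[
P(\vartheta)=\int_\R k(s)\,W(\vartheta(s),\dot\vartheta(s))\,ds,\qquad W\in C^{\ell+\Lip},\qquad\int_\R(1+|s|)|k(s)|\,ds<\infty.
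\]
It falls under case (ii) of Theorem~\ref{B}(b).

\subsection{Applications to electrodynamics}

\subsubsection{Formulation of the problem}

Consider $N\ge2$ particles with masses $m_i>0$, charges $e_i\ne0$ and positions $q_i\in\R^3$. Write $v=\dot q$, $a=\ddot q$, $q_{ij}=q_i-q_j$, $r_{ij}=|q_{ij}|$ and $\ep=1/c$. For each ordered pair $i\ne j$ and each sign, define
\[
t^\pm=t\pm\ep|Z|,\qquad Z=q_i(t)-q_j(t^\pm),\qquad n=Z/|Z|,\qquad\beta=\ep v_j(t^\pm).
\]
The Li\'enard--Wiechert field is
\[
E=\frac{e_j}{(1\pm n\cdot\beta)^3}\left[\frac{(1-|\beta|^2)(n\pm\beta)}{|Z|^2}+\ep^2\,\frac{n\times((n\pm\beta)\times a_j(t^\pm))}{|Z|}\right].
\]
Fix $\omega_\pm\ge0$ with $\omega_++\omega_-=1$. The equations of motion are
\begin{equation}\label{WF}
\frac d{dt}\frac{m_iv_i}{\sqrt{1-\ep^2|v_i|^2}}=e_i\sum_{j\ne i,\,\pm}\omega_\pm\bigl(E\mp\ep v_i\times(n\times E)\bigr).
\end{equation}
The Wheeler--Feynman theory is the case $\omega_\pm=\frac12$. Solving for $a_i$, we obtain
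\begin{equation}\label{struct}
a_i=\sum_{j\ne i,\,\pm}\bigl[\mathsf A+\ep^2\mathsf M\,a_j(t^\pm)\bigr]=:\CC_i(q)+\RR_i[q],\qquad
\CC_i=\sum_{j\ne i}\frac{e_ie_jq_{ij}}{m_ir_{ij}^3}.
\end{equation}
The coefficients $\mathsf A=\mathsf A_{ij}^\pm$ and $\mathsf M=\mathsf M_{ij}^\pm$ are smooth functions of $(Z,\ep v_i,\beta)$ for $Z\ne0$ and subluminal velocities. They are homogeneous in $Z$, of degrees $-2$ and $-1$ respectively. Moreover $\sum_{j,\pm}\mathsf A(q_{ij},0,0)=\CC_i$.

A \emph{solution} is a twice continuously differentiable, collision-free solution defined on all of $\R$. Its \emph{datum} is $(q(0),v(0))$. Put
\[
H=\sum_i\tfrac12m_i|v_i|^2+\sum_{i<j}\frac{e_ie_j}{r_{ij}},\qquad S=\sum_{i<j}r_{ij}^{-2},\qquad d=\min_{i<j}r_{ij}.
\]
A Coulomb solution, that is, a solution of $\ddot q=\CC(q)$, \emph{scatters} if $\inf_td(t)/(1+|t|)>0$.

\begin{dfn}
Consider a solution of \eqref{WF} with bounded accelerations. It is \emph{$\delta$-slow} if $|v_i|\le\delta c$ and $d\ge1/(\delta c^2)$ at all times. It is \emph{$B$-balanced} if $|v_i|\le B$, $d\ge1/B$ and $\max r_{ij}\le Bd$ at all times.
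\end{dfn}

\subsubsection{The result}

\begin{thm}\label{E}
\begin{enumerate}
\item[(a)] Let all charges have the same sign. There are $\delta,\delta'>0$, depending only on the masses and charges, such that every datum with $H\le\delta'c^2$ is the datum of a $\delta$-slow solution of \eqref{WF}. For $N=2$ there is no other $\delta$-slow solution with this datum. For general $N$ the same is true once $c$ exceeds a threshold that depends on the datum.
\item[(b)] Let the charges have any signs, and let $q^0$ be a Coulomb solution that scatters. For large $c$, \eqref{WF} has a solution with the same datum and with $\sup_t|v-v^0|=O(1/c)$.
\item[(c)] Let $N=2$, $e_1e_2<0$ and $\omega_\pm=\frac12$. Take a datum whose relative Coulomb motion is an ellipse with nonzero angular momentum. For large $c$, \eqref{WF} has a solution with this datum along which
\[
\mathcal I=\bigl(H,\ m_1v_1+m_2v_2,\ q_{12}\times(v_1-v_2)\bigr)
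\]
stays within $O(1/c)$ of its initial value, uniformly for $t\in\R$.
\end{enumerate}
In (b) and (c), for every large $B$ and all $c\ge c_0(B)$, the solution is the only $B$-balanced one with its datum.
\end{thm}

Part (c) is obtained from Theorem~\ref{A} and the conservation laws. In (a) and (b) the delays are unbounded, and we adapt the proof of that theorem. We do not treat relativistic speeds, parabolic orbits or collision orbits. We do not know whether the uniqueness threshold in (a) is uniform in the datum for $N\ge3$.

\subsubsection{Estimates on the remainder and on Coulomb motions}

\begin{lem}\label{rem}
Let $q$ be twice continuously differentiable and collision-free, with $\ep|v_i|\le\sigma\le\frac14$. Then each $t^\pm$ is uniquely defined, $|t^\pm-t|\le\frac43\ep r_{ij}$, $\frac12\le\dot t^\pm\le2$, and
\begin{equation}\label{R1}
|\RR|\le C\sigma S+C\ep^2d^{-1}\sum_{i,j,\pm}|a_j(t^\pm)| .
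\end{equation}
If $|v|$, $|a|$, $\Lip\,a$, $1/d$ and $\int_\R(S+|a|)$ are bounded by a constant independent of $\ep$, then $\|\RR\|_{L^1}+\|\RR\|_{C^{\Lip}}\le C\ep$.
\end{lem}

\begin{proof}
The equation for $t^\pm$ is a contraction. We have $|Z-q_{ij}|\le\sigma|Z|$ and $\dot t^\pm=(1\pm\ep n\cdot v_i)/(1\pm n\cdot\beta)$. With the mean value theorem and homogeneity, this gives the first assertions.

Under the additional bounds we may take $\sigma=C\ep$. Then \eqref{R1} bounds $\RR$ in $C^0$ and, after a change of variables, in $L^1$. Next,
\[
\dot Z-\dot q_{ij}=v_j(t)-v_j(t^\pm)\dot t^\pm=O(\ep r_{ij}),
\]
and the derivatives of $\ep v_i$ and $\beta$ are $O(\ep)$. Hence $\frac d{dt}[\mathsf A(Z,\ep v_i,\beta)-\mathsf A(q_{ij},0,0)]=O(\ep)$. The terms containing $\mathsf M$ have Lipschitz constant $O(\ep^2)$.
\end{proof}

Item (i) of the next lemma is a standard estimate of Morawetz type. Item (ii) is known, see \cite{Rein}; we include a short proof.

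\begin{lem}\label{coul}
Let $\ddot q=\CC(q)+b$ with $b$ continuous.
\begin{enumerate}
\item[(i)] For like charges, $|\frac d{dt}\sqrt H|\le C|b|$ and $\int_{-T}^TS\le C\sup|v|+C\int_{-T}^T|b|$.
\item[(ii)] For like charges and $b=0$, the solution scatters.
\item[(iii)] Let $q^0$ scatter and have the same datum as $q$. If $\|b\|_{L^1}$ is small enough, then $q$ is global, $|v-v^0|\le C\|b\|_{L^1}$, and $C^{-1}\le r_{ij}/(1+|t|)\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first bound follows from $\dot H=\sum m_iv_i\cdot b_i$. For the second, put $J=\sum_{i<j}m_im_jr_{ij}$, $n_{ij}=q_{ij}/r_{ij}$ and $W_i=\sum_{j\ne i}m_jn_{ij}$. By convexity of the norm,
\[
\ddot J\ge\sum_im_ia_i\cdot W_i\ge\sum_{i<k}\frac{e_ie_k}{r_{ik}^2}\,n_{ik}\cdot(W_i-W_k)-C|b| .
\]
The gradient of $|\cdot-q_j|$ is monotone, so $n_{ik}\cdot(n_{ij}-n_{kj})\ge0$ for $j\ne i,k$. Therefore $n_{ik}\cdot(W_i-W_k)\ge m_i+m_k$. Now integrate, using $|\dot J|\le C\sup|v|$.

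(ii) By (i), $S$ and $a$ are integrable. So the velocities converge as $t\to+\infty$. Also all $r_{ij}\to\infty$, since they are Lipschitz. Suppose that at least two particles have the same limiting velocity, and consider the cluster of all particles with that limit. Its energy $h$ in its center of mass frame is positive and tends to $0$. The other particles exert forces $O(t^{-2})$ on it, so $|\frac d{dt}\sqrt h|\le Ct^{-2}$. Hence $h\le Ct^{-2}$, and distances within the cluster are at least $t^2/C$. This contradicts the boundedness of the velocities. The same argument applies as $t\to-\infty$.

(iii) Let $m(t)$ be the maximum of $|v-v^0|$ between $0$ and $t$. While $m$ is below a small constant, we have $d\ge(1+|t|)/C$ and $|\CC(q)-\CC(q^0)|\le C(1+|t|)^{-2}m$. Gr\"onwall's inequality gives $m\le C\|b\|_{L^1}$. So $m$ stays below that constant for all $t$.
\end{proof}

\subsubsection{Uniqueness}

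\begin{pro}\label{uniq}
For each $B$, if $\ep\le\ep_0(B)$, two $B$-balanced solutions with the same datum coincide.
\end{pro}

\begin{proof}
\emph{Step 1: regularity.} The function $d$ is $2B$-Lipschitz and $|t^\pm-t|\le2\ep Bd$. So $d(t^\pm)/d(t)\in[\frac12,2]$ for small $\ep$. Evaluate $\mathsf A$, $\mathsf M$ and $t^\pm$ along the solution, and write \eqref{struct} as a linear equation $a=\mathsf g+\mathsf Ka$.

We have $|\mathsf g|\le Cd^{-2}$, and $\mathsf K$ has norm $O(\ep^2)$ for both $\sup|u|$ and $\sup d^2|u|$. Since $a$ is bounded, $a=\sum_k\mathsf K^k\mathsf g$, and so $|a|\le Cd^{-2}$. It follows that $|\dot{\mathsf g}|\le Cd^{-3}$ and $|\dot{\mathsf M}|\le Cd^{-2}$. Hence $\mathsf K$ also has norm $O(\ep^2)$ for $\sup(d^2|u|+d^3|\dot u|)$. The same series now gives
\begin{equation}\label{jerk}
|a|\le Cd^{-2},\qquad|\dot a|\le Cd^{-3}.
\end{equation}

\emph{Step 2: differences.} Let $\Delta$ denote the difference of a quantity between the two solutions. Put
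\[
\varrho=\min\{d,\tilde d\},\qquad D=\varrho^{-1}\max|\Delta q_{ij}|+|\Delta v|,\qquad F=\varrho|\Delta a|.
\]
By \eqref{jerk}, $F$ is bounded. Let $D^*(t)$ and $F^*(t)$ be the suprema of $D$ and $F$ over $J_t=\{t':|t'-t|\le4\ep B\varrho(t)\}$. On $J_t$, $\varrho$ varies by at most a factor of $2$ from $\varrho(t)$. We claim that
\begin{equation}\label{FD}
F\le C_1(D^*+\ep^2F^*).
\end{equation}

If $D(t)\ge\frac14$, this holds because $F$ is bounded. Otherwise all distances at time $t$, for both solutions, lie in $[\varrho,2B\varrho]$. So all the times $t^\pm$ lie in $J_t$. From $Z=q_{ij}(t)-\int_t^{t^\pm}v_j$ and $|\Delta t^\pm|\le\ep|\Delta Z|$ we get $|\Delta Z|\le C\varrho D^*$. Together with \eqref{jerk} this gives
\[
|\Delta(v_j(t^\pm))|\le CD^*,\qquad|\Delta(a_j(t^\pm))|\le C\varrho^{-1}F^*+C\varrho^{-2}D^* .
\]
By homogeneity, $|\Delta\mathsf A|\le C\varrho^{-2}D^*$ and $|\Delta\mathsf M|\le C\varrho^{-1}D^*$. Inserting these bounds in \eqref{struct} and using $\varrho\ge1/B$ proves \eqref{FD}.

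\emph{Step 3: contraction.} Let $\tau(t)=|\int_0^t\varrho^{-1}|$ and $\|F\|=\sup e^{-\gamma\tau}F<\infty$. We have $D(0)=0$ and $|\dot D|\le C_2\varrho^{-1}(D+F)$ almost everywhere. For $\gamma>C_2$, Gr\"onwall's inequality gives $D\le\frac{C_2}{\gamma-C_2}e^{\gamma\tau}\|F\|$. On $J_t$ we have $|\tau-\tau(t)|\le8\ep B$. So \eqref{FD} yields
\[
\|F\|\le C_1e^{8\gamma\ep B}\Bigl(\frac{C_2}{\gamma-C_2}+\ep^2\Bigr)\|F\| .
\]
Choose $\gamma$ large and then $\ep$ small. Then $F=0$, and the solutions coincide.
\end{proof}

\subsubsection{Like charges and scattering}

\begin{proof}[Proof of Theorem~\ref{E}(a) and (b)]
The scaling $q\mapsto\lambda q(\lambda^{-3/2}t)$, $c\mapsto\lambda^{-1/2}c$ preserves \eqref{WF}, $\delta$-slowness and $H/c^2$. In (a) we may therefore assume that $H(0)=1$ and $\ep^2\le\delta'$.

\emph{Existence.} Let $\KK=\{b:\|b\|_{L^1}+\|b\|_{C^{\Lip}}\le\kappa\}$. In (a) take $\kappa=1$, and in (b) take $\kappa$ small. This set is convex, and it is compact for locally uniform convergence. Let $q^b$ solve $\ddot q=\CC(q)+b$ with the given datum.

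By Lemma~\ref{coul}(i) or (iii), $q^b$ is global and satisfies all the bounds required in Lemma~\ref{rem}. In (a) these bounds depend only on the masses and charges. Hence $b\mapsto\RR[q^b]$ maps $\KK$ into itself for small $\ep$. The map is continuous, because the times $t^\pm$ are locally bounded in $t$, uniformly in $b$.

A fixed point gives a solution with $\|b\|_{L^1}\le C\ep$. In (b), Lemma~\ref{coul}(iii) and Proposition~\ref{uniq} finish the proof. In (a), the solution is $\delta$-slow once $\delta'$ is small compared with $\delta$.

\emph{Uniqueness in (a).} Let $q$ be any $\delta$-slow solution with $H(0)=1$, where $\delta\le\frac14$. Put $V=\sup|v|$ and $I(T)=\int_{-T}^T(S+|a|)$. We have $I(T)=O(T)$. Since $|t^\pm-t|\le\frac43(\ep r_{ij}(0)+2\delta|t|)$, for large $T$ the condition $|t|\le T$ implies $|t^\pm|\le2T$. So \eqref{R1} gives $\int_{-T}^T|\RR|\le C\delta I(2T)$. By Lemma~\ref{coul}(i),
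\[
I(T)\le CV+C\delta I(2T).
\]
Take $C\delta\le\frac14$ and iterate. Since $4^{-k}I(2^kT)\to0$, we get $I(\infty)\le CV$ and $\|\RR\|_{L^1}\le C\delta V$.

The energy bound now gives $V\le C\sup\sqrt H\le C+C\delta V$. For small $\delta$ we conclude that $V$, $H$, $1/d$ and $I(\infty)$ are bounded in terms of the masses and charges alone. For $N=2$ this means that $q$ is $B$-balanced with a fixed $B$, and Proposition~\ref{uniq} applies.

For general $N$, use \eqref{R1} again, now with $\sigma=C\ep$, to get $\|\RR\|_{L^1}\le C\ep$. By Lemma~\ref{coul}(ii) and (iii), for small $\ep$ the solution is $B$-balanced, with $B$ depending only on the datum. Proposition~\ref{uniq} applies again.
\end{proof}

\subsubsection{Bound orbits}

The conservation laws used below are those of \cite{WF,DS}. We derive them in the form that we need.

\begin{proof}[Proof of Theorem~\ref{E}(c)]
\emph{Step 1: a truncated equation.} Let $x=(q_{12},v_1,v_2)$ and $\Sigma_\kappa=\{x:|\mathcal I(x)-\mathcal I(x(0))|\le\kappa\}$. The relative energy of the datum is negative and its angular momentum is nonzero. So for small $\kappa$, $\Sigma_{2\kappa}$ is a compact subset of $\{q_{12}\ne0\}$. Let $\chi$ be smooth, compactly supported in $\{q_{12}\ne0\}$, and equal to $1$ on $\Sigma_{2\kappa}$. Consider \eqref{model} with
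\[
f=\chi\cdot(v_1-v_2,\CC_1,\CC_2),\qquad P=\ep^{-1}\chi\cdot(0,\RR_1,\RR_2).
\]
Here $a_j=\dot v_j$, and $Z$ is defined by $Z=q_{ij}(t)-\int_t^{t\pm\ep|Z|}v_j$.

Take $\ell=0$ and $R=R_0$. For curves in $\BB_{R_0}$ with $\chi(x(t))\ne0$, and for small $\ep$, the equation for $Z$ is a contraction on a fixed ball. Hence $(Z-q_{ij})/\ep$, $v_j(t^\pm)$ and $\dot v_j(t^\pm)$ are bounded Lipschitz functions of $x_t\in C^1[-1,1]$. For the last one we use $\Lip\,\dot v_j\le R_0$. By Taylor's formula, $P$ is a smooth function of these quantities and of $x(t)$, uniformly in $\ep$. This proves (P2) with $L_1=0$ and $w=\mathbf 1_{[0,1]}$, and (P1) follows.

Theorem~\ref{A} gives a solution through the datum. Recover $q_1$ and $q_2$ by integrating the velocities. Let $J$ be the largest interval containing $0$ on which $x\in\Sigma_\kappa$. Then $\chi=1$ on a neighborhood of $J$ of fixed size, so \eqref{WF} holds on $J$. It suffices to prove that $\mathcal I$ varies by $O(\ep)$ on $J$, for then $J=\R$. The solution is then balanced, and Proposition~\ref{uniq} gives uniqueness.

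\emph{Step 2: conserved quantities.} We use the Minkowski product of signature $(+,-,-,-)$. For each sign, consider the null separated points
\[
X_1(s)=(cs,q_1(s)),\qquad X_2(s)=\bigl(ct^\pm(s),q_2(t^\pm(s))\bigr).
\]
Put $Y=X_1-X_2$, $U_i=\dot X_i$ and $z=U_1\cdot U_2$. Since $Y\cdot Y=0$, we can put $\rho=Y\cdot U_1=Y\cdot U_2$. Let $k=e_1e_2\operatorname{sign}(\rho)/c$.

The field of particle $2$ at $X_1$ is
\[
\frac{e_2}{|\rho|}\,\partial_2\!\left[\frac{Y^\mu U_2^\nu-Y^\nu U_2^\mu}{Y\cdot U_2}\right],
\]
where $\partial_2$ differentiates along the second world line only \cite[\S14.1]{Jac}. Note that $\dot\rho=Y\cdot\dot U_2+z-U_2\cdot U_2$. The four-momenta per unit $s$ that the two fields give to particles $1$ and $2$ are therefore
\begin{align*}
\Phi_1&=\frac k{\rho^2}\bigl[(U_1\cdot\dot U_2)Y-\rho\dot U_2\bigr]-\frac{k(\dot\rho-z)}{\rho^3}\bigl[zY-\rho U_2\bigr],\\
\Phi_2&=\frac k{\rho^2}\bigl[(U_2\cdot\dot U_1)Y-\rho\dot U_1\bigr]-\frac{k(\dot\rho+z)}{\rho^3}\bigl[zY-\rho U_1\bigr].
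\end{align*}
Direct differentiation, using $\dot Y=U_1-U_2$, gives $\Phi_1+\Phi_2=\dot\Theta$ and $X_1\wedge\Phi_1+X_2\wedge\Phi_2=\dot\Xi$, where
\[
\Theta=k\Bigl[\frac{zY}{\rho^2}-\frac{U_1+U_2}\rho\Bigr],\qquad\Xi=X_2\wedge\Theta-\frac k\rho\,Y\wedge U_2 .
\]

Let $s^\pm$ be the inverse function of $t^\pm$. Let $p_i(t)$ be the four-momenta and $\hat X_i(t)=(ct,q_i(t))$. Since $\omega_+=\omega_-$, equation \eqref{WF} says that
\[
\dot p_1=\tfrac12\sum_\pm\Phi_1(t),\qquad\dot p_2=\tfrac12\sum_\pm\Phi_2(s^\pm)\dot s^\pm .
\]
Therefore the following are constant on $J$:
\[
\mathbf P=\sum_ip_i-\frac12\sum_\pm\Bigl[\Theta(t)+\int_t^{s^\pm(t)}\Phi_2\Bigr],\qquad
\mathbf M=\sum_i\hat X_i\wedge p_i-\frac12\sum_\pm\Bigl[\Xi(t)+\int_t^{s^\pm(t)}X_2\wedge\Phi_2\Bigr].
\]

\emph{Step 3: the nonrelativistic limit.} On $J$, up to factors $1+O(\ep)$, we have
\[
\rho=\mp cr_{12},\qquad Y^0=\mp r_{12},\qquad U_i^0=c,\qquad z=c^2.
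\]
Hence $\Theta=O(\ep)$ and $c\Theta^0=-e_1e_2/r_{12}+O(\ep)$. Also $s^\pm-t=O(\ep)$. Since $\Phi_2$ is the Lorentz force of bounded fields, $\Phi_2=O(1)$ and $c\Phi_2^0=O(1)$. Thus
\[
c\mathbf P^0=(m_1+m_2)c^2+H+O(\ep),
\]
and the spatial part of $\mathbf P$ is $m_1v_1+m_2v_2+O(\ep)$.

A translation by a vector $b$ changes $\mathbf M$ by $b\wedge\mathbf P$. So the constant $\mathbf P\wedge\mathbf M$ does not depend on the origin, and at time $t$ we may compute it with the origin at $\hat X_2(t)$. All the points involved are then $O(1)$, and $\mathbf M=q_{12}\wedge p_1+O(\ep)$. If $\mathbf e_0$ is the unit time vector, we get
\[
\mathbf P\wedge\mathbf M=p_2\wedge q_{12}\wedge p_1+O(1)=c\,m_1m_2\,\mathbf e_0\wedge q_{12}\wedge(v_1-v_2)+O(1).
\]
Dividing by $c$, we see that all three components of $\mathcal I$ are constant on $J$ up to $O(\ep)$.
\end{proof}

\end{document}
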